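# Instability of Closed Abrikosov Vortices of Arbitrary Shape in a Superconducting Body

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analogue of Earnshaw's theorem is proved for closed Abrikosov vortices in a homogeneous isotropic type-II superconductor without an applied field. In the London approximation, the free energy of any system of vortex loops in a body of any shape is a strictly superharmonic function of the displacement of the system. The instability is then established in the full three-dimensional Ginzburg–Landau theory, with the stray field included, for cylinders and for smooth bodies of spherical topology. The body need not be convex, provided that its concave parts are gentle on the scale of the coherence length. Every nonuniform state of finite energy is unstable if, on the surface alone, the depletion of the condensate and the ratio of the superflow to its depairing value lie below a threshold. The threshold is independent of the Ginzburg–Landau parameter, of the size of the sample, and of the number, shape and linking of the vortices.

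## I. Introduction

An Abrikosov vortex in a type-II superconductor (SC) either ends on the surface or closes on itself. A closed vortex line (VL) is pulled inward by its own tension and outward by its image in the surface. It is natural to ask whether these forces, together with the interaction between different loops, can hold closed vortices in a sample free of defects.

Kozlov and Samokhvalov [1] solved the London equation for one circular VL coaxial with a circular cylinder. From the dependence of the free energy on the ring radius they concluded that this vortex is unstable. The same approach has been applied to rings in a current-carrying cylinder [2] and to half-rings at a plane surface [3]. In these works the shape of the VL is prescribed. Derrick's scaling argument [4] does not settle the general case, because the magnetic energy of a configuration with fixed fluxes grows as it shrinks. This mechanism does stabilize knots in certain two-component models [5].

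In the Ginzburg–Landau (GL) theory, the general instability results known to us concern simpler situations. When the magnetic field is neglected, nonconstant solutions are unstable in convex domains [6]. They are also unstable in simply connected planar domains, for a small coherence length and under an energy bound [7]. With the field included, Jimbo and Sternberg [8] proved instability in convex *planar* samples, where the induced field vanishes outside the SC. In three dimensions there is a stray field, which contributes a term of no definite sign to their argument. Moreover, stable states do exist in three dimensions: currents around a hole [9], and vortices joining two points of a suitable nonconvex surface [10].

Here we treat closed vortices of arbitrary shape and number. In Sec. II, their instability is proved in the London approximation for an arbitrary body. In Sec. III, the main result, which concerns the full GL equations, is stated, and the second variation under translations is reduced to a surface integral. In Sec. IV, an exact identity is derived which compensates both the stray field and the curvature of the surface. In Sec. V, the depletion of the condensate is taken into account and the proof is completed.

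Summing the second variation over translations is an idea taken from [6,8], and it goes back to [11]. The argument of Sec. II is modelled on Earnshaw's theorem and its extensions to polarizable bodies [12].

## II. Closed Vortices in a London Superconductor of an Arbitrary Shape

We measure lengths in units of the penetration depth $\lambda$ and fields in units of $\Phi_0/2\pi\lambda^2$. The coherence length is then $\xi=1/\kappa$.

Let the SC occupy an open set $\Omega$ whose complement has interior points. Suppose that it contains finitely many disjoint smooth closed VLs with nonzero integer charges. They may be knotted and linked. The vorticity $\boldsymbol\mu$ is the usual sum of $\delta$-functions on these lines, averaged over a ball of radius $\xi$ with a smooth, nonnegative, spherically symmetric weight. We assume that its support lies inside $\Omega$.

Consider the Hilbert space of vector fields with the scalar product

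$$\langle \mathbf h,\mathbf h'\rangle=\int_{\mathbb R^3}(\mathbf h\cdot\mathbf h'+\operatorname{rot}\mathbf h\cdot\operatorname{rot}\mathbf h').\tag{1}$$

Let $\mathcal V$ be the closed subspace of fields with $\operatorname{rot}\mathbf h=0$ outside $\Omega$. The magnetic field $\mathbf H\in\mathcal V$ and the free energy $G$ are determined by

$$\langle\mathbf H,\mathbf h\rangle=\int\boldsymbol\mu\cdot\mathbf h\quad\text{for all }\mathbf h\in\mathcal V,\qquad G=\tfrac12\langle\mathbf H,\mathbf H\rangle .\tag{2}$$

This is the weak form of the London equation $\mathbf H+\operatorname{rot}\operatorname{rot}\mathbf H=\boldsymbol\mu$, matched to the stray field, with no fluxoid trapped in any hole of the sample.

In an unbounded SC the field would be $\mathbf H_0=(1-\Delta)^{-1}\boldsymbol\mu$, which satisfies (2) for every $\mathbf h$. Hence $\mathbf H$ is the orthogonal projection of $\mathbf H_0$ onto $\mathcal V$. If $\Pi$ is the projection onto $\mathcal V^\perp$, then

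$$G=G_0-U,\qquad U=\tfrac12\langle\mathbf w,\mathbf w\rangle,\qquad \mathbf w=\Pi\mathbf H_0 ,\tag{3}$$

where $G_0$ is the energy in the unbounded SC.

The image energy $U$ is strictly positive. If it vanished, $\operatorname{rot}\mathbf H_0$ would vanish outside $\Omega$, and so would $\mathbf H_0=\boldsymbol\mu-\operatorname{rot}\operatorname{rot}\mathbf H_0$. By the mean value property, $\mathbf H_0$ is there a positive multiple of the field of the unsmoothed lines. That field is analytic in the connected complement of the lines and unbounded near them, so it cannot vanish on an open set.

Now displace all the VLs by a small vector $\mathbf d$. The energy $G_0$ does not change, and $\Delta_{\mathbf d}\mathbf H_0=\mathbf H_0-\boldsymbol\mu$. Since $\boldsymbol\mu\in\mathcal V$, we get $\Delta_{\mathbf d}\mathbf w=\mathbf w$. Therefore

$$\Delta_{\mathbf d}G=-\langle\mathbf w,\mathbf w\rangle-\sum_{k=1}^3\Big\langle\frac{\partial\mathbf w}{\partial d_k},\frac{\partial\mathbf w}{\partial d_k}\Big\rangle\le-2U<0 .\tag{4}$$

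Thus *no system of closed vortices is a local minimum of the London energy, whatever the shape of the body*.

For the ring of [1], symmetry and (4) give $\partial^2G/\partial d_x^2=\partial^2G/\partial d_y^2\le-U$. Besides the radial instability found there, the ring is unstable to both transverse shifts, at every radius.

## III. Closed Vortices in the Ginzburg–Landau Theory

The preceding argument relies on superposition and on rigid cores. We now drop both assumptions.

Let $\Omega$ be either a bounded body whose surface $\Sigma$ is a smooth topological sphere, or an infinite straight cylinder whose cross-section is bounded by a smooth simple closed curve. Denote the exterior by $\Omega'$ and the outward normal by $\boldsymbol\nu$. The curvature form $K(\mathbf a,\mathbf b)=\mathbf a\cdot(\mathbf b\cdot\nabla)\boldsymbol\nu$ is nonnegative for a convex body. Let $k_-\ge0$ be the least number such that $K\ge-k_-$ on $\Sigma$.

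We call $\Sigma$ *$r$-regular*, where $0<r\le1$, if at each of its points it is touched from both sides by balls of radius $r$ that do not cross it. Then $|K|\le1/r$, and the normal coordinates $\mathbf y+s\boldsymbol\nu(\mathbf y)$ are regular for $|s|<r$.

With $D=\nabla-i\mathbf A$ and $\mathbf B=\operatorname{rot}\mathbf A$, the free energy is

$$G=\frac12\int_\Omega\Big[|D\psi|^2+\frac{\kappa^2}{2}(1-|\psi|^2)^2\Big]+\frac12\int_{\mathbb R^3}|\mathbf B|^2 .\tag{5}$$

Its stationary points satisfy

$$-D^2\psi=\kappa^2(1-|\psi|^2)\psi\ \text{ in }\Omega,\qquad \operatorname{rot}\mathbf B=\mathbf J\,1_\Omega,\qquad \boldsymbol\nu\cdot D\psi=0\ \text{ on }\Sigma,\tag{6}$$

where $\mathbf J=\operatorname{Im}(\bar\psi D\psi)$.

We consider solutions of finite energy. By the maximum principle and the standard elliptic estimates in a local Coulomb gauge, they obey $|\psi|\le1$, the field $\mathbf B$ is continuous, and the solution is smooth up to $\Sigma$ from each side. The quantities $D\psi$, $1-|\psi|^2$ and $\mathbf B$ are bounded and square integrable, together with their covariant derivatives. This justifies the integrations by parts below, also for a cylinder. None of these qualitative bounds enters our constants.

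The second variation of (5) in the direction $(\eta,\mathbf a)$ is

$$Q(\eta,\mathbf a)=\int_\Omega\Big[|D\eta-i\mathbf a\psi|^2+2\mathbf a\cdot\operatorname{Im}(\eta\overline{D\psi})+2\kappa^2(\operatorname{Re}\bar\psi\eta)^2-\kappa^2(1-|\psi|^2)|\eta|^2\Big]+\int_{\mathbb R^3}|\operatorname{rot}\mathbf a|^2 .\tag{7}$$

We admit variations with square integrable $\eta$, $D\eta$, $\mathbf a$ and $\operatorname{rot}\mathbf a$. Smooth compactly supported variations are dense among them. A solution is called *unstable* if $Q$ takes a negative value. Such a solution is not a local minimum of $G$.

Put $\rho=|\psi|$ and $u=1-\rho^2$. Where $\psi=\rho e^{i\chi}\ne0$, put $\mathbf p=\nabla\chi-\mathbf A$, so that $\mathbf J=\rho^2\mathbf p$. The depairing value of $|\mathbf p|$ is $\kappa/\sqrt3$. The *uniform state* is the solution with $\rho=1$, $D\psi=0$ and $\mathbf B=0$.

**Main result.** *For every $r\in(0,1]$ there is a number $\varepsilon=\varepsilon(r)\in(0,\frac12]$ with the following property. Let $\kappa\ge1/\sqrt2$, let $\Sigma$ be $r$-regular, and let $k_-\le\varepsilon\kappa$. Then every finite-energy solution of (6) that satisfies*

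$$u\le\varepsilon,\qquad|\mathbf p|\le\varepsilon\kappa\qquad\text{on }\Sigma\tag{8}$$

*is either the uniform state or unstable.*

The condition on $k_-$ says that concave radii of curvature are at least $\xi/\varepsilon$. It is automatic for a convex body, and for any $r$-regular body when $\kappa\ge1/(r\varepsilon)$. One absolute constant $\varepsilon(1)$ serves all circular cylinders of radius at least $\lambda$ and all type-II materials.

Nothing is assumed about the interior of the sample. Cores may overlap, the current may be near depairing, and the energy may be arbitrarily large. Condition (8) says only that the vortices stay clear of the surface.

To illustrate its range, note that in the London picture a single vortex at a depth $\ell\ll1$ produces $|\mathbf p|\sim1/\ell$ and $u\sim(\xi/\ell)^2$ on $\Sigma$. So (8) corresponds to depths exceeding a fixed multiple of $\xi$. This estimate is not used in the proof.

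We begin with the gauge-covariant translations

$$\tau_k=(D_k\psi,\ \mathbf B\times\mathbf e_k),\qquad k=1,2,3 .$$

Repeated indices are summed. The commutator of covariant derivatives gives

$$D_lD_k\psi-i(\mathbf B\times\mathbf e_k)_l\psi=D_kD_l\psi ,$$

and we also have $\operatorname{rot}(\mathbf B\times\mathbf e_k)=\partial_k\mathbf B$. Differentiation of (6) therefore shows that $\tau_k$ solves the linearized equations on each side of $\Sigma$.

Integrate by parts in the bilinear form associated with (7). Only two surface terms remain. One comes from the kinetic energy, and the other from $\partial_k(\mathbf J1_\Omega)=1_\Omega\partial_k\mathbf J-\nu_k\mathbf J\delta_\Sigma$. The result is

$$Q\big(\tau_k;(\eta,\mathbf a)\big)=\int_\Sigma\big[\operatorname{Re}(\bar\eta\,\nu_lD_kD_l\psi)-\nu_k\,\mathbf J\cdot\mathbf a\big].\tag{9}$$

Set $(\eta,\mathbf a)=\tau_k$ and sum over $k$. The vector $D\psi$ is tangential, and differentiating the boundary condition along $\Sigma$ gives $\nu_lD_kD_l\psi=-K_{kl}D_l\psi$ for tangential directions $k$. If $\psi\neq0$ on $\Sigma$, we obtain

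$$T\equiv\sum_kQ(\tau_k)=-\int_\Sigma\big[K(\nabla\rho,\nabla\rho)+\rho^2K(\mathbf p,\mathbf p)+\boldsymbol\nu\cdot(\mathbf J\times\mathbf B)\big].\tag{10}$$

In a convex planar sample the last term is absent and $T\le0$, which is the observation of [8]. In our setting $T$ need not be negative. We shall therefore correct the translations in two ways, by letting first the current and then the density relax near the surface.

## IV. The Relaxation of the Surface Currents

Assume (8) and $k_-\le\varepsilon\kappa$, with $\varepsilon\le1/2$. Below, $C$ and $c$ denote positive constants that depend only on $r$. The symbols $\|\cdot\|_\Omega$, $\|\cdot\|_{\Omega'}$ and $\|\cdot\|$ denote the $L^2$ norms over $\Omega$, $\Omega'$ and $\mathbb R^3$.

For functions on the surface we put

$$\Lambda=(1-\Delta_\Sigma)^{1/2},\qquad \|f\|_\alpha=\|\Lambda^\alpha f\|_{L^2(\Sigma)},\qquad\|f\|_\infty=\sup_\Sigma|f| .$$

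Vectors are treated by their Cartesian components.

The number $\|f\|_{1/2}^2$ is the minimum of $\int_0^\infty\!\int_\Sigma(|\partial_sF|^2+|\nabla_\Sigma F|^2+|F|^2)$ over all extensions $F$ of $f$. The minimum is attained at $F=e^{-s\Lambda}f$, and $|F|\le\|f\|_\infty$ by the maximum principle. Multiplying two such extensions gives

$$\|fg\|_{1/2}\le\|f\|_\infty\|g\|_{1/2}+\|g\|_\infty\|f\|_{1/2}.\tag{11}$$

Use normal coordinates and a cut-off $\theta(s)$ that equals one at $s=0$ and vanishes for $|s|\ge r/2$. They show that $\|f\|_{1/2}$ is equivalent to the least $H^1$ norm of an extension of $f$ to either side of $\Sigma$, with constants depending only on $r$. The divergence theorem applied to $\theta|F|^2\boldsymbol\nu$ gives

$$\|F\|_0^2\le C\|F\|_\Omega\big(\|F\|_\Omega+\|\nabla F\|_\Omega\big),\tag{12}$$

and the same holds in $\Omega'$.

We first express the energy of the stray field through surface values. In $\Omega'$ the field $\mathbf B$ is a gradient. For a bounded body this follows from the topology, and for a cylinder a nonzero circulation would make the energy infinite. The potential extends across $\Sigma$ with a square integrable gradient. Hence in $L^2(\Omega')$ the field $\mathbf B$ is a limit of gradients of compactly supported functions.

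Since no VL meets the surface, $\boldsymbol\nu\cdot\operatorname{rot}\mathbf p=-\boldsymbol\nu\cdot\mathbf B$ on $\Sigma$. Let $\tilde{\mathbf p}$ be an $H^1$ extension of $\mathbf p$ to $\Omega'$. Then $\mathbf B+\operatorname{rot}\tilde{\mathbf p}$ is solenoidal and has no normal component on $\Sigma$, so it is orthogonal to $\mathbf B$. Thus

$$\|\mathbf B\|_{\Omega'}^2=-\int_{\Omega'}\mathbf B\cdot\operatorname{rot}\tilde{\mathbf p}=\int_\Sigma\boldsymbol\nu\cdot(\mathbf p\times\mathbf B).\tag{13}$$

Next we define an auxiliary field $\mathbf Z\in H^1(\mathbb R^3)$ by

$$(1-\Delta)\mathbf Z=(\boldsymbol\nu\times\mathbf p)\,\delta_\Sigma-\mathbf B\,1_{\Omega'} .\tag{14}$$

The divergence of the right-hand side is $-(\boldsymbol\nu\cdot\operatorname{rot}\mathbf p+\boldsymbol\nu\cdot\mathbf B)\delta_\Sigma=0$, so $\operatorname{div}\mathbf Z=0$. The field $\mathbf Z$ is continuous, and it is smooth up to $\Sigma$ from each side with square integrable derivatives. On crossing $\Sigma$ outward, $\partial_\nu\mathbf Z$ jumps by $-\boldsymbol\nu\times\mathbf p$, and hence $\operatorname{rot}\mathbf Z$ jumps by $\mathbf p$.

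Put $\mathbf X=\operatorname{rot}\mathbf Z$ in $\Omega$ and $\mathbf Y=-\operatorname{rot}\mathbf Z$ in $\Omega'$. Both fields are solenoidal, and

$$\operatorname{rot}\mathbf X=-\mathbf Z\ \text{ in }\Omega,\qquad\operatorname{rot}\mathbf Y=\mathbf Z+\mathbf B\ \text{ in }\Omega',\qquad\mathbf X+\mathbf Y=-\mathbf p\ \text{ on }\Sigma .\tag{15}$$

Multiplication of (14) by $\mathbf Z$ gives

$$\int_\Sigma\boldsymbol\nu\cdot(\mathbf p\times\mathbf Z)=\|\mathbf Z\|^2+\|\nabla\mathbf Z\|^2+\int_{\Omega'}\mathbf B\cdot\mathbf Z .\tag{16}$$

Let $\tilde{\mathbf X}$ be an $H^1$ extension of $\mathbf X$ to all space. Our first correction to $\tau_k$ is

$$\mathbf a_k=\mathbf Z\times\mathbf e_k-\nabla\tilde X_k .$$

It satisfies $\operatorname{rot}\mathbf a_k=\partial_k\mathbf Z$ everywhere and $\mathbf a_k=-\partial_k\mathbf X$ in $\Omega$. From (7), (9) and $\rho\le1$ we find

$$S_1\equiv\sum_kQ\big(\tau_k+(0,\mathbf a_k)\big)\le T+2\int_\Sigma\mathbf J\cdot\partial_\nu\mathbf X+\|\nabla\mathbf X\|_\Omega^2+\|\nabla\mathbf Z\|^2 .$$

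Substituting (10) and $\mathbf J=\mathbf p-u\mathbf p$, we write this as

$$S_1\le S_0+R-\int_\Sigma K(\nabla\rho,\nabla\rho),\tag{17}$$

where

$$S_0=\int_\Sigma\big[-K(\mathbf p,\mathbf p)-\boldsymbol\nu\cdot(\mathbf p\times\mathbf B)+2\mathbf p\cdot\partial_\nu\mathbf X\big]+\|\nabla\mathbf X\|_\Omega^2+\|\nabla\mathbf Z\|^2,\tag{18}$$

$$R=\int_\Sigma\big[K(u\mathbf p,\mathbf p)+\boldsymbol\nu\cdot(u\mathbf p\times\mathbf B)-2u\mathbf p\cdot\partial_\nu\mathbf X\big].\tag{19}$$

The quantity $S_0$ can be calculated exactly. Extend $\mathbf X$ and $\mathbf Y$ smoothly across $\Sigma$. For fields whose divergence vanishes on $\Sigma$, define

$$b(\mathbf F,\mathbf F')=\int_\Sigma\boldsymbol\nu\cdot(\mathbf F\cdot\nabla)\mathbf F' .$$

This form is symmetric, because $b(\mathbf F,\mathbf F')-b(\mathbf F',\mathbf F)$ is the flux of $\operatorname{rot}(\mathbf F'\times\mathbf F)$ through $\Sigma$. For a solenoidal field, $|\nabla\mathbf F|^2-|\operatorname{rot}\mathbf F|^2=\operatorname{div}[(\mathbf F\cdot\nabla)\mathbf F]$. Hence (15) yields

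$$\|\nabla\mathbf X\|_\Omega^2=\|\mathbf Z\|_\Omega^2+b(\mathbf X,\mathbf X),\qquad b(\mathbf Y,\mathbf Y)=\|\mathbf Z+\mathbf B\|_{\Omega'}^2-\|\nabla\mathbf Y\|_{\Omega'}^2 .\tag{20}$$

The field $\mathbf V=\mathbf X+\mathbf Y$ equals $-\mathbf p$ on $\Sigma$ and is therefore tangential. It follows that $b(\mathbf V,\mathbf V)=-\int_\Sigma K(\mathbf p,\mathbf p)$. Also, for any vector $\mathbf g$,

$$\mathbf g\cdot\partial_\nu\mathbf X=\boldsymbol\nu\cdot(\mathbf g\cdot\nabla)\mathbf X-\boldsymbol\nu\cdot(\mathbf g\times\mathbf Z).\tag{21}$$

Insert these relations into (18), with $\mathbf g=\mathbf p$. The terms containing $b$ combine into

$$b(\mathbf V,\mathbf V)-2b(\mathbf V,\mathbf X)+b(\mathbf X,\mathbf X)=b(\mathbf Y,\mathbf Y).$$

With (13) we get

$$S_0=b(\mathbf Y,\mathbf Y)-\|\mathbf B\|_{\Omega'}^2-2\int_\Sigma\boldsymbol\nu\cdot(\mathbf p\times\mathbf Z)+\|\mathbf Z\|_\Omega^2+\|\nabla\mathbf Z\|^2 .$$

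Now use (16) and the second equality in (20). All terms containing $\mathbf B$ cancel, and we arrive at the central identity

$$S_0=-M,\qquad M\equiv\|\mathbf Z\|^2+\|\nabla\mathbf Z\|^2+\|\nabla\mathbf Y\|_{\Omega'}^2 .\tag{22}$$

The curvature has dropped out, whatever its sign.

To estimate $R$, we show that $M$ controls the surface flow. Since $\|\mathbf X\|_\Omega^2+\|\mathbf Y\|_{\Omega'}^2=\|\nabla\mathbf Z\|^2$, the $L^2$ norm of $\mathbf X$ and the $H^1$ norms of $\mathbf Y$ and $\mathbf Z$ are at most $M^{1/2}$. By (15), $\|\mathbf B\|_{\Omega'}\le CM^{1/2}$.

Let $\mathbf g$ be a field on $\Sigma$ and $\tilde{\mathbf g}$ an extension of it. We have

$$\operatorname{div}[(\tilde{\mathbf g}\cdot\nabla)\mathbf X]=\partial_l\tilde g_k\,\partial_kX_l ,$$

and similarly for $\mathbf Y$. In $\Omega'$ we also have $\operatorname{div}(\tilde{\mathbf g}\times\mathbf B)=\mathbf B\cdot\operatorname{rot}\tilde{\mathbf g}$. Therefore

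$$\Big|\int_\Sigma\boldsymbol\nu\cdot(\mathbf g\cdot\nabla)\mathbf X\Big|\le C\|\mathbf g\|_{1/2}\|\nabla\mathbf X\|_\Omega,$$

$$\Big|\int_\Sigma\boldsymbol\nu\cdot(\mathbf g\cdot\nabla)\mathbf Y\Big|+\Big|\int_\Sigma\boldsymbol\nu\cdot(\mathbf g\times\mathbf B)\Big|\le C\|\mathbf g\|_{1/2}M^{1/2}.\tag{23}$$

Write $x=\|\nabla\mathbf X\|_\Omega$. The boundary relation in (15), together with (12), gives

$$\|\mathbf p\|_{1/2}\le C(x+M^{1/2}),\qquad\|\mathbf p\|_0^2\le CM^{1/2}(x+M^{1/2}).$$

Putting $\mathbf X=\mathbf V-\mathbf Y$ in (20) and using (23), we find

$$x^2=\|\mathbf Z\|_\Omega^2-\int_\Sigma K(\mathbf p,\mathbf p)-2b(\mathbf V,\mathbf Y)+b(\mathbf Y,\mathbf Y)\le CM^{1/2}(x+M^{1/2}).$$

Consequently,

$$\|\nabla\mathbf X\|_\Omega+\|\mathbf p\|_{1/2}\le CM^{1/2}.\tag{24}$$

We measure the depletion of the condensate on the surface by

$$N=\kappa^2\|u\|_{1/2}^2+\kappa\|u\|_1^2 .$$

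Then (8), (11) and (24) give

$$\|u\mathbf p\|_{1/2}\le\varepsilon\|\mathbf p\|_{1/2}+\varepsilon\kappa\|u\|_{1/2}\le C\varepsilon(M+N)^{1/2}.\tag{25}$$

By (21), (23) and (24),

$$|R|\le C\|u\mathbf p\|_{1/2}M^{1/2}\le C\varepsilon(M+N).$$

Since $|\nabla\rho|\le|\nabla u|$ on $\Sigma$, we also have

$$-\int_\Sigma K(\nabla\rho,\nabla\rho)\le k_-\|u\|_1^2\le\varepsilon N .$$

Substituting these bounds into (17), and applying (23)–(25) to (10), we obtain

$$S_1\le-M+C\varepsilon(M+N),\qquad T\le CM+C\varepsilon N .\tag{26}$$

## V. The Relaxation of the Order Parameter

It remains to find a variation that gains an energy of order $N$. From (6),

$$-\Delta u+2\kappa^2\rho^2u=2|D\psi|^2\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\Sigma .\tag{27}$$

On $\Sigma$ we therefore have $\partial_\nu^2u=\Delta u-\Delta_\Sigma u$. The boundary condition for $\psi$ then gives

$$\operatorname{Re}(\bar\psi\,\nu_k\nu_lD_kD_l\psi)=-\tfrac12\partial_\nu^2u=\tfrac12\Delta_\Sigma u-\kappa^2(u-u^2)+|\nabla\rho|^2+\mathbf J\cdot\mathbf p .\tag{28}$$

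Continue $\boldsymbol\nu$ as a constant along the normals, and define

$$\sigma=\frac{\kappa\Lambda}{\Lambda+\kappa}\,u,\qquad\tilde\sigma=\theta(s)\,e^{-|s|(\Lambda+\kappa)}\sigma,\qquad\eta_k=\nu_k\tilde\sigma\psi .$$

By (9) and (28), $\sum_kQ(\tau_k;(\eta_k,0))=-L$, where

$$L=\int_\Sigma\sigma\Big[\big(\kappa^2-\tfrac12\Delta_\Sigma\big)u-\kappa^2u^2-\mathbf J\cdot\mathbf p-|\nabla\rho|^2\Big].\tag{29}$$

We estimate the four terms in turn. For $\Lambda\ge1$ and $\kappa^2\ge1/2$,

$$\kappa^2+\tfrac12(\Lambda^2-1)\ge\tfrac14(\Lambda^2+\kappa^2)\ge\tfrac18(\Lambda+\kappa)^2 .$$

So the first term of (29) is at least $N/8$.

The multiplier that defines $\sigma$ lies between $0$ and $\Lambda$. Hence $|\int_\Sigma\sigma f|\le\|u\|_{1/2}\|f\|_{1/2}$ for any $f$. From (8), (11), (24) and (25),

$$\|u^2\|_{1/2}\le2\varepsilon\|u\|_{1/2},\qquad\|\mathbf J\cdot\mathbf p\|_{1/2}\le\varepsilon\kappa\big(\|\mathbf J\|_{1/2}+\|\mathbf p\|_{1/2}\big)\le C\varepsilon\kappa(M+N)^{1/2}.$$

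The second and third terms are therefore bounded in modulus by $C\varepsilon(M+N)$.

For the last term, write

$$\sigma=\kappa u-\kappa^2\int_0^\infty e^{-s\kappa}e^{-s\Lambda}u\,ds .$$

This shows that $\|\sigma\|_\infty\le2\varepsilon\kappa$, so the last term is bounded by $2\varepsilon\kappa\|u\|_1^2\le2\varepsilon N$. Altogether,

$$L\ge N/8-C\varepsilon(M+N).\tag{30}$$

We also need the cost of the correction. For a real function $f$, multiply the first equation in (6) by $f^2\bar\psi$ and integrate. Comparison with (7) gives

$$Q(f\psi,0)=\int_\Omega\big(\rho^2|\nabla f|^2+2\kappa^2\rho^4f^2\big).$$

We bound $\rho$ by one, so no further information about the interior is required. Passing to normal coordinates and integrating over $s$, we get

$$\sum_kQ(\eta_k,0)\le C\int_\Sigma\sigma(\Lambda+\kappa)\sigma=C\int_\Sigma u\,\frac{\kappa^2\Lambda^2}{\Lambda+\kappa}\,u\le CN .\tag{31}$$

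Now put

$$S_2=\sum_kQ\big(\tau_k+t(\eta_k,0)\big)=T-2tL+t^2\sum_kQ(\eta_k,0).$$

Choose $t=t(r)\in(0,1]$ so that $Ct\le1/8$ for the constant in (31). Then (26), (30) and (31) give, with some $C_1=C_1(r)$,

$$S_2\le C_1M-tN/8+C\varepsilon N .$$

Combining this with the first inequality in (26), we find

$$S_1+\frac{S_2}{2C_1}\le-\frac M2-\frac{tN}{16C_1}+C\varepsilon(M+N)\le-c\,(M+N),\tag{32}$$

provided that $\varepsilon$ is smaller than a number depending only on $r$. If $N>0$, at least one of the six variations entering $S_1$ and $S_2$ has $Q<0$.

If $N=0$, then $u=\partial_\nu u=0$ on $\Sigma$. By (27), $u$ is a nonnegative supersolution, so Hopf's boundary lemma forces $u\equiv0$. Equation (27) then gives $D\psi=0$. Hence $\mathbf J=0$, and the square integrable field $\mathbf B$ vanishes. The solution is the uniform state, and the main result is proved.

For states with the toroidal symmetry of [1], the smallness conditions can be dropped, by the method of [8]. Let $\Omega$ be a circular cylinder of any radius, and let $\kappa>0$ be arbitrary. Suppose that $\mathbf B$ is azimuthal and axially symmetric, and that $\psi\ne0$ on $\Sigma$. Outside the cylinder such a field is inversely proportional to the distance from the axis. Finiteness of the energy makes it zero, so (10) gives $T\le0$.

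If the state is not unstable, every $\tau_k$ is then a null vector of $Q$. By (9), both $\mathbf J$ and the expression (28) vanish on $\Sigma$, which is equivalent to $\mathbf p=0$ and $\Delta_\Sigma\rho=-\kappa^2\rho u$. Integration over $\Sigma$, with a slowly varying cut-off along the axis, gives $u=0$ there. The state is uniform as before. Thus every system of coaxial toroidal vortices that does not touch the surface is unstable in the full GL theory.

## VI. Conclusion

The instability of a single circular vortex in a circular cylinder, found in [1] within the London approximation, has been extended in two directions. In the London theory it holds for every system of closed VLs in every body, with the quantitative bound (4). In the full GL theory it holds for every nonuniform state that obeys the surface conditions (8), in cylinders and in bodies of spherical topology with $k_-\le\varepsilon\kappa$.

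Equivalently, a metastable nonuniform state of such a sample in zero field must disturb the surface strongly at some point. There, either the condensate is depleted by a fixed fraction or the superflow reaches a fixed fraction of its depairing value. This fraction is uniform in $\kappa$, in the size of the sample and in the energy of the state. Its numerical value has not been computed.

Some restrictions on the surface values and on the topology are necessary. The stable vortices of [10] end on the surface and violate (8). For the permanent currents of [9], the flux trapped in the hole invalidates (13). Vortices ending on the surface, applied fields and transport currents lie outside the scope of the present results.

## References

1. V. A. Kozlov and A. V. Samokhvalov, Physica C **213** (1993) 103; arXiv:cond-mat/9305035.
2. Yu. A. Genenko, Phys. Rev. B **49** (1994) 6950.
3. A. V. Samokhvalov, *Vortex loops entry into type-II superconductors*, arXiv:supr-con/9604001.
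4. G. H. Derrick, J. Math. Phys. **5** (1964) 1252.
5. F. N. Rybakov, J. Garaud and E. Babaev, arXiv:1807.02509.
6. S. Jimbo and Y. Morita, Nonlinear Anal. **22** (1994) 753.
7. S. Serfaty, Indiana Univ. Math. J. **54** (2005) 199.
8. S. Jimbo and P. Sternberg, SIAM J. Math. Anal. **33** (2002) 1379.
9. J. Rubinstein and P. Sternberg, Commun. Math. Phys. **179** (1996) 257.
10. R. Jerrard, A. Montero and P. Sternberg, Commun. Math. Phys. **249** (2004) 549.
11. R. G. Casten and C. J. Holland, J. Differential Equations **27** (1978) 266; H. Matano, Publ. RIMS Kyoto Univ. **15** (1979) 401.
12. S. Earnshaw, Trans. Camb. Phil. Soc. **7** (1842) 97; W. Braunbek, Z. Phys. **112** (1939) 753; S. J. Rahi, M. Kardar and T. Emig, Phys. Rev. Lett. **105** (2010) 070404, arXiv:0911.5364.
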